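\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Argon rectification in sonoluminescing bubbles obeys exact bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory of argon rectification in single bubble sonoluminescence treats diffusion by time averaging, which presumes a periodic radial flow and a large P\'eclet number. We derive rectification from the full advection diffusion equation instead. For any radius history, any incompressible stirring and any P\'eclet number, we bound the rate of gas exchange from both sides. This limits the residual nitrogen, the speed of rectification and the chemical yield. For periodic radial flow we obtain explicit error bars on the equilibrium argon pressure, and the first correction to the Eller--Flynn condition at arbitrary amplitude. A reported nitrite yield exceeds what any radial flow can supply.
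\end{abstract}

\maketitle

A small gas bubble, trapped in water by a standing sound wave, can flash once in every acoustic period \cite{gai92,bre02}. This single bubble sonoluminescence (SBSL) is very sensitive to the noble gas content of the water \cite{hil94}. Lohse {\it et al.} \cite{loh97} explained why: nitrogen and oxygen burn at the collapse, the products dissolve, and argon is left. The diffusive equilibrium of a strongly forced air bubble is then fixed by the partial pressure of the dissolved argon alone,
\begin{equation}
p_\infty^{Ar}\approx\av{p}_4,\qquad
\av{F}_i=\frac{\int FR^i\,ds}{\int R^i\,ds},
\label{rule}
\end{equation}
where $R(s)$ is the radius and $p(s)$ the gas pressure at time $s$. Experiments \cite{mat98,ket98} support this picture. Storey and Szeri \cite{sto02} and Toegel and Lohse \cite{toe03} have reproduced it in simulations with detailed chemistry.

The transport side of the theory has remained approximate. Equation (\ref{rule}) is the leading term of the large P\'eclet number expansions of Eller and Flynn \cite{ell65} and of Fyrillas and Szeri \cite{fyr94}; see Smith and Wang \cite{smi22} for a recent asymptotic model. Hilgenfeldt {\it et al.} \cite{hil96} tested it numerically for selected parameters. The expansion presumes a periodic and purely radial flow, and supplies no explicit error bound. Yet real bubbles dance, drive streaming \cite{ver00} and show slow chemical oscillations \cite{hol08}. Even a stable one changes its radius by two orders of magnitude in each cycle.

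In this paper we keep the chemical hypothesis of ref.~\cite{loh97} and treat the transport in the liquid exactly. Neither a temperature model nor a rate law is needed. We begin with the results and their consequences, then give the derivations, and finally turn to experiment.

Consider a spherical bubble with smooth radius $R(s)>0$ in an unbounded incompressible liquid. In the frame of the bubble the velocity is ${\bf u}=R^2\dot R\,{\bf e}_r/r^2+{\bf v}$. The field ${\bf v}$ describes translation, streaming or stirring. It is smooth, bounded and divergence free, with $v_r=0$ at the wall, and otherwise arbitrary. The molar concentration of each gas $\alpha={\rm Ar},{\rm N}_2$ obeys
\begin{equation}
\partial_sc+{\bf u}\cdot\nabla c=D\nabla^2c,\qquad
c|_{r=R}=Hp^\alpha(s),
\label{ade}
\end{equation}
with $c=c_\infty^\alpha=Hp_\infty^\alpha$ initially and at infinity. Here $p^\alpha$ is the partial pressure in the bubble. The diffusivity $D$, the Henry constant $H$ and all quantities derived from them refer to the gas in question. Our statements hold for every history of $R$, ${\bf v}$ and $p^\alpha$, and thus for the solutions of any bubble model that contains (\ref{ade}).

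Take averages over $0\le s\le t$, and let
\[
R_4=\av{R^4}_0^{1/4}\le R_m=\max R .
\]
The radial flow carries along the spheres of constant $\sigma=(r^3-R^3)/3$. We measure the stirring by the largest mean speed across such a sphere,
\[
U=\sup_\sigma\frac{\av{\oint|v_r|\,dA}_0}{\av{\oint dA}_0},
\qquad S=\frac{UR_4}{D}.
\]
Our basic result concerns the net amount $Q(t)$ of gas that has entered the bubble. There is a weight $w(s)\ge0$, which depends only on the flow, on $D$ and on $t$, such that
\begin{equation}
Q(t)=4\pi DR_et\,H\left(p_\infty^\alpha-\av{p^\alpha}_w\right),
\label{exact}
\end{equation}
where $\av{F}_w=\int Fw\,ds/\int w\,ds$, and the effective radius $R_e$ satisfies
\begin{equation}
\av{R}_0\le R_e\le
R_4\left[1+S+\sqrt{4S+\frac{2R_4^2}{Dt}}\,\right].
\label{bounds}
\end{equation}
For long times the upper bound becomes $R_4(1+\sqrt S)^2$. The two bounds then coincide for a sphere at rest, so neither prefactor can be improved.

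The first consequence is rectification itself. Suppose that $n$ collapses occur at times $t_j\le t$, with mean spacing $T=t/n$. Let each convert at least a fraction $f$ of the nitrogen present into products that leave the bubble. We idealize this burning as instantaneous. Then the number of moles of nitrogen just before the collapses obeys
\begin{equation}
\frac1n\sum_{j=1}^nN_{N_2}(t_j^-)\le
\frac1f\left[\nu+\frac{N_{N_2}(0)}{n}\right],
\label{purity}
\end{equation}
with $\nu=4\pi Dc_\infty^{N_2}R_eT$. In the long run no chemistry can convert more than $\nu$ moles of N$_2$ per cycle. This turns the estimate $2\pi Dc_\infty^{N_2}R_mT$ of refs.~\cite{loe95,loh97} into a strict bound.

Take the values of ref.~\cite{loh97}: ambient radius $R_0=5\,\mu$m, total content $N_{tot}=2.3\cdot10^{-14}$ mol, $R_m=10R_0$, $T=37\,\mu$s, $D=2\cdot10^{-9}\,{\rm m^2/s}$ and $c_\infty^{N_2}=0.14\,{\rm mol/m^3}$. The mean nitrogen fraction at collapse eventually lies below $3\cdot10^{-4}(1+\sqrt S)^2/f$. Without stirring, a conversion of only $3\%$ per collapse thus guarantees $99\%$ argon, even if the motion is chaotic.

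On the other hand, the argon is never pure. Consider a periodic state with one burning collapse per period, and let $x$ be the largest nitrogen mole fraction during the cycle. Then
\begin{equation}
f(1-\beta)\frac{\min N_{tot}}{\nu}\le\frac1x\le
\frac{\max N_{tot}}{\nu}+\frac{\av{p}_w}{p_\infty^{N_2}} .
\label{floor}
\end{equation}
Here $\beta$, defined below, is the fraction of its nitrogen that the bubble would lose to gas free liquid in one cycle. In equilibrium the last term is about $p_\infty^{Ar}/p_\infty^{N_2}$ and is negligible. For $\av{R}_0\approx R_m/3$ the above values give $x\gtrsim10^{-4}$, however fast the reactions are.

The second consequence concerns argon. If no microbubbles are shed, its uptake is the change of $N_{Ar}$, and (\ref{exact}) and (\ref{bounds}) give
\begin{equation}
\left|\frac{\av{p^{Ar}}_w}{p_\infty^{Ar}}-1\right|\le
\frac{\max N_{Ar}}{4\pi Dc_\infty^{Ar}\av{R}_0\,t}.
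\label{argon}
\end{equation}
A bubble that neither dissolves nor grows without limit therefore obeys $p_\infty^{Ar}=\av{p^{Ar}}_w$ in the long run, in any flow. This is the exact form of (\ref{rule}).

For periodic radial flow (${\bf v}=0$) we can also say how far $w$ is from the weight $R^4$. Averages are now over one period $T$. Define
\[
\tau(s,s')=D\int_s^{s'}R^4ds'',\qquad \tau_0=DTR_4^4,
\]
$\kappa=4DT\av{R^{-2}}_0$, and
\begin{equation}
\eta(s)=\kappa+4D\int_s^{s+T}\frac{R(s')\,ds'}{\sqrt{\pi\tau(s,s')}} .
\label{eta}
\end{equation}
Suppose that $\eta_m=\max\eta<1$, and put $\epsilon(s)=\eta(s)/(1-\eta_m)$. Then every periodic equilibrium satisfies
\begin{equation}
\frac{(1-x)\av{p}_4}{1+\av{\epsilon}_4}\le p_\infty^{Ar}\le
\av{(1+\epsilon)p}_4 .
\label{bars}
\end{equation}
The function $\epsilon$ follows from a measured radius curve by quadrature. It involves neither the wall speed nor the collapse pressure. If $\eta_m\le1/2$, we have moreover
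\begin{equation}
\left|p_\infty^{Ar}-\av{(1+\chi)p}_4\right|\le
C(\eta_m^2+\kappa+x)\av{p}_4,
\label{corr}
\end{equation}
where $C$ denotes, here and below, a numerical constant, and
\begin{equation}
\chi(s)=\frac{4D}{\sqrt{\pi\tau_0}}\int_s^{s+T}\!R(s')\,
\zeta\!\left(\tfrac12,\frac{\tau(s,s')}{\tau_0}\right)ds'
\label{chi}
\end{equation}
with the Hurwitz zeta function $\zeta$. For a given radius curve, $\chi$ is of order $D^{1/2}$ while $\eta_m^2+\kappa$ is of order $D$. Hence $\chi$ is the first correction to the Eller--Flynn condition. For an isothermal bubble it always {\it raises} the required argon pressure.

We now derive these statements, using the maximum principle and the standard regularity estimates for linear parabolic equations \cite{fri64}. The first step is a reciprocal theorem, of the kind reviewed in ref.~\cite{mas19}. For $s<t$ let $\psi$ solve
\[
\partial_s\psi+{\bf u}\cdot\nabla\psi=-D\nabla^2\psi ,
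\]
with $\psi=1$ at the wall, and $\psi=0$ at $s=t$ and at infinity. This is the probability that a dissolved molecule touches the bubble before time $t$. Since $0\le\psi\le1$, the wall flux
\[
w(s)=-D\oint\partial_r\psi\,dA
\]
is nonnegative. The wall moves with the liquid, so Green's identity gives $\frac{d}{ds}\int\psi c\,dV=-\dot Q-Hwp^\alpha$. Thus
\begin{equation}
Q(t)-Q(s)=\int\psi c\,dV\Big|_s-H\int_s^twp^\alpha ds' .
\label{recip}
\end{equation}
Applied to a constant $c$, this shows that
\[
W\equiv\int_0^tw\,ds=\int\psi\,dV\Big|_0 .
\]
Setting $s=0$ in (\ref{recip}) then yields (\ref{exact}), with $R_e$ defined by $W=4\pi DR_et$.

To bound $W$, we multiply the equation for $\psi$ by $\psi$ and integrate:
\begin{equation}
-\frac{d}{ds}\int\frac{\psi^2}{2}dV=w-D\int|\nabla\psi|^2dV .
\label{energy}
\end{equation}
Along each ray the Cauchy--Schwarz inequality gives $1\le R^{-1}\int_R^\infty r^2(\partial_r\psi)^2dr$, so that $\int|\nabla\psi|^2dV\ge4\pi R$. Integrating (\ref{energy}) over time, we find $W\ge4\pi D\int_0^tR\,ds$, the lower bound in (\ref{bounds}).

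For the upper bound we use a background profile, in the spirit of Doering and Constantin \cite{doe92}. Let $\Psi(\sigma)$ decay at infinity, with $\Psi(0)=1$. We have $dV=d\sigma\,d\Omega$, and $\sigma$ changes along a fluid path at the rate $r^2v_r$. Therefore
\[
-\frac{d}{ds}\int\Psi\psi\,dV=w-\int\left(D\nabla\Psi\cdot\nabla\psi+\psi\Psi'r^2v_r\right)dV .
\]
In the last term $\psi$ may be replaced by $\psi-\frac12$, because $\oint v_r\,dA=0$ on every sphere. We double this equation, subtract (\ref{energy}) and complete the square:
\begin{align*}
w={}&-\frac{d}{ds}\int\left(2\Psi\psi-\frac{\psi^2}{2}\right)dV
-D\int|\nabla(\psi-\Psi)|^2dV\\
&+\int\left[Dr^4\Psi'^2+(2\psi-1)\Psi'r^2v_r\right]dV .
\end{align*}
Now integrate over time, using $2\Psi\psi-\psi^2/2\le2\Psi^2$ and $|2\psi-1|\le1$:
\[
\frac{W}{4\pi}\le\int_0^\infty\!\left[2\Psi^2+Dt\av{r^4}_0\Psi'^2+Ut\av{r^2}_0|\Psi'|\right]d\sigma .
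\]
Define $\rho$ by $\rho^3=3\sigma+R_4^3$. Minkowski's inequality with exponent $4/3$, applied to $r^3=3\sigma+R^3$, gives $\av{r^4}_0\le\rho^4$, and hence $\av{r^2}_0\le\rho^2$. With the choice $\Psi=(R_4/\rho)e^{-(\rho-R_4)/\ell}$ and $d\sigma=\rho^2d\rho$, the three integrals are elementary:
\[
\frac{W}{4\pi}\le R_4^2\ell+Dt\left(R_4+\frac{R_4^2}{2\ell}\right)+Ut\left(R_4^2+2R_4\ell\right).
\]
The minimum over $\ell$ is the upper bound in (\ref{bounds}).

The nitrogen burnt up to time $t$ is at least $f\sum_jN_{N_2}(t_j^-)$. It is at most $N_{N_2}(0)+Q(t)$, and $Q(t)\le c_\infty^{N_2}W=n\nu$ by (\ref{exact}). This proves (\ref{purity}).

Next let the flow be periodic. By the maximum principle, $\psi$ increases with $t$ at fixed $s$. It therefore converges as $t\to\infty$, locally together with its derivatives. The problem is invariant under a common shift of $s$ and $t$ by $T$, so the limits of $\psi$ and $w$ are periodic. Long time averages become averages over one period with this $w$. The initial profile plays no role: if it is bounded and tends to $c_\infty^\alpha$ at infinity, it changes (\ref{recip}) only by $o(W)$.

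To obtain (\ref{floor}), let $\hat N$ be the largest nitrogen content in the cycle, and define
\[
\beta=H\int_{t_j-T}^{t_j}\frac{wp}{N_{tot}}\,ds ,
\]
where, in this formula only, $w$ belongs to the final time $t_j$. (A boundary layer estimate, on which nothing here depends, gives $\beta\sim10^{-3}$ in water.) Dropping the nonnegative first term on the right of (\ref{recip}), we find $N_{N_2}(t_j^-)\ge(1-\beta)\hat N$. Together with (\ref{purity}), this is the left inequality in (\ref{floor}). For the right one, note that the amount burnt per cycle is at most $x\max N_{tot}$. It equals the uptake per cycle, which by (\ref{exact}) is at least $\nu(1-x\av{p}_w/p_\infty^{N_2})$.

It remains to find the shape of $w$ for ${\bf v}=0$. We use the variables $\sigma$ and $\tau$ of Plesset and Zwick \cite{ple52}, but do not assume a thin boundary layer. With $a=r^4=(3\sigma+R^3)^{4/3}$ we have $-\psi_s=D(a\psi_\sigma)_\sigma$. The gradient $g=-\psi_\sigma$ thus obeys
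\begin{equation}
-g_s=D(ag)_{\sigma\sigma},\qquad (ag)_\sigma|_{\sigma=0}=0,
\label{geq}
\end{equation}
and $w=4\pi DR^4g(0,s)$. We must show that $g(0,s)$ is nearly constant.

The essential observation is that $g$ is nonnegative and {\it nonincreasing in} $\sigma$. To see this, approximate the step in $\psi$ at $s=t$ by smooth, decreasing, convex profiles. At the wall $g\ge0$ since $\psi\le1$, so $g\ge0$ everywhere by the maximum principle. The slope $y=g_\sigma$ satisfies
\[
-y_s=D\left(ay_{\sigma\sigma}+12ry_\sigma+\frac{12y}{r^2}-\frac{8g}{r^5}\right),
\]
with $y=-4g/R^3$ at the wall. The source term, the wall value and the final value are all nonpositive, and the coefficient of $y$ is bounded. Hence $y\le0$. Both signs persist when the smoothing is removed and $t\to\infty$.

Now let $\Gamma(\sigma,\tau)=(\pi\tau)^{-1/2}e^{-\sigma^2/4\tau}$ be the heat kernel of the half line, and put
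\[
h=\partial_\sigma\left[(r^4-R^4)g\right]=4rg+(r^4-R^4)g_\sigma .
\]
We differentiate $\int\Gamma(\sigma,\tau(s,s'))g(\sigma,s')\,d\sigma$ with respect to $s'$, insert (\ref{geq}) and integrate by parts. The boundary terms vanish, and the result is $-D\int|\Gamma_\sigma|h\,d\sigma$. Since $g_\sigma\le0$ and $r\le R+\sigma/R^2$,
\[
h(\sigma,s')\le4\left(R+\sigma/R^2\right)g(0,s').
\]
Also $\int|\Gamma_\sigma|d\sigma=(\pi\tau)^{-1/2}$ and $\int|\Gamma_\sigma|\sigma\,d\sigma=1$. Let $g_+$ and $g_-$ be the maximum and minimum of $g(0,s)$. Integration from $s'=s$ to any $s_1>s$ gives
\begin{align}
g(0,s)\le{}&\int_0^\infty\Gamma(\sigma,\tau(s,s_1))\,g(\sigma,s_1)\,d\sigma\nonumber\\
&+4Dg_+\int_s^{s_1}\left[\frac{R}{\sqrt{\pi\tau(s,s')}}+\frac1{R^2}\right]ds' .
\label{volterra}
\end{align}
By monotonicity the first term is at most $g(0,s_1)$. Choose $s_1\le s+T$ with $g(0,s_1)=g_-$. Then $g(0,s)\le g_-+\eta(s)g_+$. In particular $g_+\le g_-/(1-\eta_m)$, and so
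\begin{equation}
g_-\le g(0,s)\le[1+\epsilon(s)]\,g_- .
\label{harnack}
\end{equation}
Here $g_->0$ by the lower bound in (\ref{bounds}). In equilibrium $p_\infty^{Ar}=\av{gp^{Ar}}_4/\av{g}_4$, with $g$ taken at the wall, and $(1-x)p\le p^{Ar}\le p$. Thus (\ref{harnack}) proves (\ref{bars}).

For the correction (\ref{corr}) we also need to control $\Delta(\sigma,s)=g(0,s)-g(\sigma,s)$, which is nonnegative and nondecreasing in $\sigma$. Put $s_1=s+mT$ in (\ref{volterra}). Later periods contribute no more than the first, so $\int\Gamma(\sigma,m\tau_0)\Delta\,d\sigma\le m\eta_mg_+$. For given $\sigma$, let $m$ be the smallest integer above $\sigma^2/\tau_0$. The mass of $\Gamma$ beyond $\sigma$ is then at least ${\rm erfc}(1/2)>1/3$, and therefore
\begin{equation}
\Delta(\sigma,s)\le3\eta_mg_+\left(1+\sigma^2/\tau_0\right).
\label{delta}
\end{equation}

In the time $\vartheta=-\tau(0,s)$, which has period $\tau_0$, equation (\ref{geq}) reads $g_\vartheta=(g_\sigma+h/R^4)_\sigma$, and the bracket vanishes at the wall. Expand in the modes $e^{k_n^2\vartheta}$, where $k_n^2=2\pi in/\tau_0$ and ${\rm Re}\,k_n>0$ for $n\ne0$. Multiplying by $e^{-k_n\sigma}$ and integrating by parts, we obtain
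\[
g_n(0)=\int_0^\infty e^{-k_n\sigma}(h/R^4)_n\,d\sigma\qquad(n\ne0).
\]
The mode $n=0$ is $\bar g=\av{g(0,s)}_4$. Hence
\begin{equation}
g(0,s)-\bar g=D\int_s^{s+T}\!\!ds'\!\int_0^\infty\! K(\sigma,\tau(s,s'))\,h(\sigma,s')\,d\sigma ,
\label{conv}
\end{equation}
with the kernel
\begin{align*}
K(\sigma,\tau)&=\frac1{\tau_0}\sum_{n\ne0}e^{k_n^2\tau-k_n\sigma}\\
&=\sum_{m\ge0}|\Gamma_\sigma(\sigma,\tau+m\tau_0)|-\frac1{\tau_0}
\end{align*}
for $0<\tau\le\tau_0$. The two forms agree because $\int_0^\infty|\Gamma_\sigma|e^{-k^2\tau}d\tau=e^{-k\sigma}$. By Hurwitz's formula \cite{whi27}, $\zeta(\frac12,z)$ has the Fourier series $\sqrt\pi\sum_{n\ne0}(2\pi in)^{-1/2}e^{2\pi inz}$ on $0<z<1$. It follows that $\int K\,d\sigma=(\pi\tau_0)^{-1/2}\zeta(\frac12,\tau/\tau_0)$. Replacing $h$ by $4R\bar g$ in (\ref{conv}) therefore produces exactly $\bar g\chi(s)$.

To estimate the error of this replacement, we use the first form of $K$ for $\sigma\ge\sqrt{\tau_0}$ and the second for $\sigma\le\sqrt{\tau_0}$. They give
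\[
|K|\le C(E_\tau+E_{\tau_0}),\qquad E_\lambda=\lambda^{-1}e^{-\sigma/\sqrt\lambda}.
\]
We have $|g(0,s)-\bar g|\le\eta_mg_+$ and $r^4-R^4\le4R\sigma+2\sigma^2/R^2$, so that
\begin{align*}
|h-4R\bar g|\le{}&4g_+\sigma/R^2+4R(\eta_mg_++\Delta)\\
&+\left(4R\sigma+2\sigma^2/R^2\right)\Delta_\sigma .
\end{align*}
Now $\int E_\lambda\sigma^jd\sigma=j!\,\lambda^{(j-1)/2}$. For $\lambda\le\tau_0$ and $j\le2$, the bound (\ref{delta}) and an integration by parts yield
\begin{align*}
\int E_\lambda\sigma^j\Delta\,d\sigma&\le C\eta_mg_+\lambda^{(j-1)/2},\\
\int E_\lambda\sigma^j\Delta_\sigma\,d\sigma&\le\lambda^{-1/2}\int E_\lambda\sigma^j\Delta\,d\sigma .
\end{align*}
Collecting terms,
\[
\int|K|\,|h-4R\bar g|\,d\sigma\le Cg_+\left(\frac1{R^2}+\frac{\eta_mR}{\sqrt\tau}\right).
\]
We integrate over $s'$, use (\ref{eta}), and note that $g_+\le2\bar g$ for $\eta_m\le1/2$. The result is
\[
\left|g(0,s)/\bar g-1-\chi(s)\right|\le C(\kappa+\eta_m^2)
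\]
for all $s$. Averaging this against $p$, and using $0\le p-p^{Ar}\le xp$, proves (\ref{corr}).

The sign of the correction follows from the same expansion. If $b_n$ are the Fourier coefficients of $R^{-3}$ with respect to $\vartheta$, those of $\chi$ are $4b_n/k_n$ for $n\ne0$. For an isothermal bubble $p\propto R^{-3}$, and Parseval's identity gives
\begin{equation}
\av{\chi R^{-3}}_4=4\sqrt{\frac{\tau_0}{\pi}}\sum_{n\ge1}\frac{|b_n|^2}{\sqrt n},
\end{equation}
which is positive unless $R$ is constant.

How large are these effects under experimental conditions? Exchanging the order of integration in (\ref{eta}) shows that, for every radius curve,
\[
\av{\eta}_4=\kappa+8\sqrt{DT/\pi}\;\av{R}_0/R_4^2 .
\]
As a caricature of SBSL that can be evaluated by hand, let $R=R_m$ for a quarter of the period and $R=R_0$ for the rest, with the values used above. A phase of duration $t_k$ at radius $R_k$ contributes at most $8\sqrt{Dt_k/\pi}/R_k$ to the second term of (\ref{eta}). The two phases give $0.012$ and $0.213$, and $\kappa=0.009$. Hence $\eta_m\le0.234$, while $\av{\eta}_4=0.025$ and the mean of $\eta$ over the phase at $R_0$ is below $0.165$. For $p\propto R^{-3}$, equation (\ref{bars}) becomes
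\[
0.968\,(1-x)\le p_\infty^{Ar}/\av{p}_4\le1.075,
\]
and the correction $\chi$ amounts to about $+3\%$. A collapse that holds the bubble at $0.6\,\mu$m for $1$ ns would add only $0.011$ to $\eta_m$, whatever its pressure. Errors of a few percent are in line with the agreement that Lohse {\it et al.} found with the phase diagrams of Holt and Gaitan \cite{hol96}.

Equation (\ref{bounds}) also limits the speed of rectification. At $p_\infty^{Ar}=0.002$ atm, water holds $c_\infty^{Ar}\approx3\cdot10^{-3}\,{\rm mol/m^3}$. Since $Q\le c_\infty^{Ar}W$, an unstirred air bubble with $R\le50\,\mu$m needs at least $3$ s, or nearly $10^5$ cycles, to collect the argon for $R_0=5\,\mu$m. This fits the time scale of seconds observed by Matula and Crum \cite{mat98}.

The bound on the chemical yield, however, conflicts with experiment if the flow is taken to be radial. Didenko and Suslick \cite{did02} reported $9.9\cdot10^6$ nitrite ions per cycle at $52$ kHz and $3^\circ$C, with $R_m=30.5\,\mu$m. A simulation with a specific reaction scheme gave fewer \cite{yas05}. At this temperature $D\le1.2\cdot10^{-9}\,{\rm m^2/s}$, and water saturated with air at $P_0=1$ atm holds at most $0.8\,{\rm mol/m^3}$ of N$_2$. For an air pressure $p_\infty$, the number of nitrogen atoms supplied per cycle is then at most
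\begin{equation}
8.6\cdot10^6\,\frac{p_\infty}{P_0}\left(1+\sqrt S\right)^2 .
\end{equation}
With $S=0$ this falls short even in saturated water. At a typical SBSL degassing, $p_\infty/P_0=0.2$, it falls short by a factor of almost six.

No change of the reaction scheme can close this gap. Nor can heating or mixing in a thin liquid shell: the bound on the uptake needs only $c\ge0$ on the boundary, so it applies equally to a comoving sphere that encloses the shell. If the reported values are right and the nitrite stems from N$_2$ taken up by the bubble, the flow cannot be radial. At $p_\infty/P_0=0.2$ one needs $S\gtrsim2$, or $U\gtrsim0.08$ mm/s. The streaming seen around SBSL bubbles \cite{ver00} is a natural candidate.

In conclusion, argon rectification requires neither periodicity, nor a radial flow, nor a separation of time scales. Once a fixed fraction of the nitrogen burns in each collapse, the purity of the bubble and its argon balance obey the bounds (\ref{purity})--(\ref{argon}). The burning itself and the removal of its products remain chemical input, and we have not addressed the dynamical stability of the equilibria. The identification of the weight with $R^4$, including its error bars and first correction, is proved for periodic radial flow only. A useful experiment would record $R(s)$, the dissolved gas content and the total nitrogen yield together, while a slow flow is imposed on the bubble. Any sustained yield above $4\pi Dc_\infty^{N_2}R_4T$ moles of N$_2$ per cycle then gives a lower bound on the stirring which is independent of all models of the bubble interior.

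\begin{thebibliography}{99}

\bibitem{gai92}
D.~F. Gaitan, L.~A. Crum, C.~C. Church, and R.~A. Roy, J. Acoust. Soc. Am. {\bf 91}, 3166 (1992).

\bibitem{bre02}
For a review, see M.~P. Brenner, S. Hilgenfeldt, and D. Lohse, Rev. Mod. Phys. {\bf 74}, 425 (2002).

\bibitem{hil94}
R. Hiller, K. Weninger, S.~J. Putterman, and B.~P. Barber, Science {\bf 266}, 248 (1994).

\bibitem{loh97}
D. Lohse, M.~P. Brenner, T.~F. Dupont, S. Hilgenfeldt, and B. Johnston, Phys. Rev. Lett. {\bf 78}, 1359 (1997).

\bibitem{mat98}
T.~J. Matula and L.~A. Crum, Phys. Rev. Lett. {\bf 80}, 865 (1998).

\bibitem{ket98}
J.~A. Ketterling and R.~E. Apfel, Phys. Rev. Lett. {\bf 81}, 4991 (1998).

\bibitem{sto02}
B.~D. Storey and A.~J. Szeri, Phys. Rev. Lett. {\bf 88}, 074301 (2002).

\bibitem{toe03}
R. Toegel and D. Lohse, J. Chem. Phys. {\bf 118}, 1863 (2003).

\bibitem{ell65}
A. Eller and H.~G. Flynn, J. Acoust. Soc. Am. {\bf 37}, 493 (1965).

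\bibitem{fyr94}
M.~M. Fyrillas and A.~J. Szeri, J. Fluid Mech. {\bf 277}, 381 (1994).

\bibitem{smi22}
W.~R. Smith and Q.~X. Wang, J. Fluid Mech. {\bf 951}, A12 (2022).

\bibitem{hil96}
S. Hilgenfeldt, D. Lohse, and M.~P. Brenner, Phys. Fluids {\bf 8}, 2808 (1996).

\bibitem{ver00}
T. Verraes, F. Lepoint-Mullie, T. Lepoint, and M.~S. Longuet-Higgins, J. Acoust. Soc. Am. {\bf 108}, 117 (2000).

\bibitem{hol08}
J. Holzfuss, Phys. Rev. E {\bf 78}, 025303(R) (2008).

\bibitem{loe95}
R. L\"ofstedt, K. Weninger, S.~J. Putterman, and B.~P. Barber, Phys. Rev. E {\bf 51}, 4400 (1995).

\bibitem{fri64}
A. Friedman, {\em Partial Differential Equations of Parabolic Type} (Prentice-Hall, Englewood Cliffs, 1964).

\bibitem{mas19}
H. Masoud and H.~A. Stone, J. Fluid Mech. {\bf 879}, P1 (2019).

\bibitem{doe92}
C.~R. Doering and P. Constantin, Phys. Rev. Lett. {\bf 69}, 1648 (1992).

\bibitem{ple52}
M.~S. Plesset and S.~A. Zwick, J. Appl. Phys. {\bf 23}, 95 (1952).

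\bibitem{whi27}
E.~T. Whittaker and G.~N. Watson, {\em A Course of Modern Analysis} (Cambridge University Press, 1927), Ch.~13.

\bibitem{hol96}
R.~G. Holt and D.~F. Gaitan, Phys. Rev. Lett. {\bf 77}, 3791 (1996).

\bibitem{did02}
Y.~T. Didenko and K.~S. Suslick, Nature {\bf 418}, 394 (2002). The experimental figures are quoted from memory and should be checked against the original. None of the derivations depends on them.

\bibitem{yas05}
K. Yasui, T. Tuziuti, M. Sivakumar, and Y. Iida, J. Chem. Phys. {\bf 122}, 224706 (2005).

\end{thebibliography}

\end{document}
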